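\documentclass[10pt]{article}
\usepackage{amsfonts,amssymb,amsthm,amsmath}
\usepackage{geometry}

\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\rd}{\mathrm{d}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\bp}{\mathbf{p}}
\newcommand{\supp}{\mathrm{supp}\,}
\newcommand{\im}{\mathrm{Im}}

\theoremstyle{plain}
\newtheorem{definition}{Definition}[section]
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{lemma}[definition]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[definition]{Remark}
\newtheorem{example}[definition]{Example}
\numberwithin{equation}{section}

\title{\textsc{Wilson loops, strings and the construction of electrically charged representations in local QFT}}
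\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We construct Haag--Kastler nets on 4-dimensional Minkowski spacetime, generated by the Wilson loops of an electromagnetic field, which have both a Poincar\'e invariant vacuum and superselection sectors of non-zero electric charge. The charged representations are irreducible, locally normal and translation covariant, and they satisfy the spectrum condition. Their charge is that of the quantum current $\partial_\mu F^{\mu\nu}$, so Gauss' law holds with no external source. The electromagnetic field is a generalized free field, and in this class the existence problem is solved completely: charged representations exist if, and only if, the K\"all\'en--Lehmann measure passes an explicit test at zero mass. The test does not involve the photon pole. In particular, charges with a Coulomb field can exist in a theory without massless particles. We also construct an infravacuum in front of which every charge is localizable in every spacelike cone and remains superselected.
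\end{abstract}

\tableofcontents

\section{Introduction}
\label{I}

In algebraic quantum field theory a model is a net of local algebras with a vacuum, and its charges are the classes of positive energy representations of the net \cite{Haa}. Charges localizable in bounded regions or in spacelike cones are well understood \cite{DHR,BF}, and free fields provide examples of the former. The electric charge is of neither kind, because Gauss' law ties it to a flux at spacelike infinity.\\
\indent A large structural theory has grown from this observation. Charged sectors break the Lorentz symmetry and have no sharp mass \cite{FMS,Buc86}. They are split by their asymptotic flux, and are expected to be localizable in arbitrary cones only in front of a background of soft radiation \cite{Buc82}. Charged particles are incompatible with a mass gap \cite{Swi,BF79}. See also \cite{BR}. All this concerns a local, Poincar\'e covariant Maxwell field $F$ having, besides the vacuum, positive energy representations in which the current $J^\nu=\partial_\mu F^{\mu\nu}$ has non-zero total charge. To our knowledge no such theory has been exhibited in four dimensions, so the consistency of these assumptions has remained open.\smallskip

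Our starting point is the paper \cite{CRV1} by Ciolli, Ruzzi and Vasselli. With gauge theories in mind, they built causal nets out of loops, and obtained vacuum representations by exponentiating Wightman fields. This line of research led to nets of Wilson loops \cite{CRV2} and to the universal $\mathrm{C}^*$-algebra of the electromagnetic field \cite{BCRV1}. The charges studied so far in that framework are \emph{external} \cite{BCRV1,BCRV3,BCRV4}. They add a c-number current to the free Maxwell field. Since the current vanishes in the free vacuum, the resulting representations of the electromagnetic field are not locally normal to it. The models of \cite{Her,MRS} account for the long range flux of charged fields, but they too are based on the free Maxwell field. The closest precedent for our results is the model of Buchholz, Doplicher, Morchio, Roberts and Strocchi \cite{BDMRS}, which has locally normal sectors of positive energy obeying a Gauss law. There the conserved quantity is a vector, with current $\partial_\mu\partial_\nu\phi$ for a free massless scalar $\phi$, and not the electric charge of a Maxwell field.\smallskip

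In the present paper we show that the assumptions are consistent. In Section \ref{A} we consider the net of Wilson loops of a generalized free electromagnetic field with an arbitrary mass distribution $\rho$. Set
\begin{equation}
\label{I:1}
\sigma(\kappa):=\int_{(0,\kappa]}m^2\,\rho(\rd m)\ .
\end{equation}
Our main result, Theorem \ref{Cc:2}, says that the net has electrically charged representations of positive energy if, and only if, the \emph{infrared condition}
\begin{equation}
\label{IR}
\sum_{n\geq 0}\frac{1}{8^{n}\,\sigma(2^{-n})}<\infty
\end{equation}
holds, with the convention $1/0=\infty$. This condition is met by arbitrarily small modifications of the two-point function of the free Maxwell field. It is also met by theories without massless particles.\\
\indent The construction is carried out in Section \ref{B}. We take a smeared flux line running to spacelike infinity, as in \cite{Dir}, and cut it into dyadic pieces. The $n$-th piece is a neutral pair of size $2^n$. We let it be carried by modes of the field whose mass is much smaller than $2^{-n}$, but not zero. Since these modes are massive, they have a longitudinal polarization, and the pair is created by a unitary on the vacuum Hilbert space. Since they are so light, the pair is not screened on its own scale. The charges at the ends of consecutive pieces cancel, and one charge is left over. The series (\ref{IR}) is, in essence, the total energy.\\
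\indent The representations are discussed in Section \ref{C}. We prove that they are charged and that they can be given a Coulomb field at infinity. For suitable $\rho$ the charge occupies a bounded region at every time. We then show that (\ref{IR}) is necessary, whatever the type of the representation. Finally, we realize for these charges the localization in front of an infravacuum proposed in \cite{Buc82}.\\
\indent Several of our tools are borrowed. The treatment of coherent shifts of finite energy is due to Roepstorff \cite{Roe}. The zero mass version of our neutral pairs are the gauge bridges of \cite{BCRV3}. The scaled charge and flux operators come from \cite{Req,Buc86,MS}. Infravacua were introduced in \cite{KPR}, and Kunhardt \cite{Kun} used them to localize the charges of \cite{BDMRS} in cones based on a plane of constant time.\\
\indent We do not construct an interacting theory, which is the long term aim recalled in \cite{CRV1}. Our charges are not quantized and are not carried by massive particles.

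\section{Wilson loops, currents and charges}
\label{A}

In this section we define the nets and say what we mean by a charged representation.\smallskip

The Minkowski product $x\cdot y$ has signature $(+,-,-,-)$ and is extended bilinearly to $\bC^4$. The Euclidean norm is denoted by $|x|$. Let $\cD$ be the space of real, compactly supported, smooth vector fields on $\bR^4$. Let $\cC\subset\cD$ be the subspace defined by $\partial\cdot g=0$; it contains the smeared loops. We set $\hat g(p):=\int e^{ip\cdot x}g(x)\,\rd x$.\\
\indent The Pauli--Jordan distribution $D_m$ has spatial Fourier transform $\sin(x^0\omega)/\omega$, where $\omega:=(\bp^2+m^2)^{1/2}$. It is odd, Lorentz invariant, and vanishes at spacelike points. For $a,b\in\cD$,
\begin{equation}
\label{A:1}
\int a\cdot(D_m*b)\,\rd x=-2\,\im\int\frac{\rd^3\bp}{(2\pi)^3\,2\omega}\ \overline{\hat a}\cdot\hat b\,(\omega,\bp)\ ,
\end{equation}
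and the same formula holds for scalar test functions.

\subsection{The net of Wilson loops}
\label{Aa}

Fix a non-zero, positive, polynomially bounded measure $\rho$ on $[0,\infty)$, and put $Z:=\rho(\{0\})$. On the closed forward cone $\overline V_+$ we consider the measure
\[
\rd\mu(p):=\rho(\rd m)\,\frac{\rd^3\bp}{(2\pi)^3\,2\omega}\ ,\qquad p=(\omega,\bp)\ .
\]
If $\psi:\overline V_+\to\bC^4$ is measurable and $p\cdot\psi(p)=0$, then $|\psi|_p^2:=-\overline{\psi(p)}\cdot\psi(p)$ is non-negative for $p\neq0$. The one-particle space $\fh$ consists of these functions, modulo null vectors, for which the scalar product $\langle\psi,\psi'\rangle:=-\int\overline\psi\cdot\psi'\,\rd\mu$ gives a finite norm. Let $\cH$ be the symmetric Fock space over $\fh$, with vacuum $\Omega$ and with the natural representation $U$ of the Poincar\'e group. The Weyl operators satisfy
\begin{gather*}
W(\psi)W(\psi')=e^{-i\,\im\langle\psi,\psi'\rangle}W(\psi+\psi')\ ,\qquad
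\langle\Omega,W(\psi)\Omega\rangle=e^{-\|\psi\|^2/2}\ ,\\
U(x)W(\psi)U(x)^*=W(e^{ip\cdot x}\psi)\ .
\end{gather*}
For $g\in\cC$ we have $\hat g\in\fh$, and we write $W(g):=W(\hat g)=e^{iA(g)}$. For any double cone $o$ we define
\[
\cA_o:=\{W(g)\ |\ g\in\cC\ ,\ \supp g\subset o\}''\ ,
\]
and we denote by $\cA$ the $\mathrm{C}^*$-algebra generated by all the $\cA_o$. We call $o\mapsto\cA_o$ the \textbf{net of Wilson loops} with mass distribution $\rho$.\\
\indent This is the net of a generalized free field \cite{Gre}, and it comes from a quasi-free vacuum state on the universal algebra of \cite{BCRV1}. It is isotonous and Poincar\'e covariant, and it is causal by (\ref{A:1}). The spectrum condition holds and the vacuum is unique. Moreover $\cA$ is irreducible, because the $\hat g$ are dense in $\fh$. Indeed, for a real antisymmetric Schwartz tensor $f$, the restriction of $\hat f$ to $\overline V_+\setminus\{0\}$ can be any smooth antisymmetric tensor of compact support, and the vectors $p_\mu\hat f^{\mu\nu}(p)$ fill the orthogonal complement of $p$.\\
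\indent The field strength is $F(f):=A(g)$, with $g^\nu=-2\partial_\mu f^{\mu\nu}$. It satisfies the homogeneous Maxwell equations. The inhomogeneous ones define the \emph{current}
\[
J(h):=A(Lh)\ ,\qquad Lh:=\square h-\partial(\partial\cdot h)\ ,\qquad h\in\cD\ .
\]
The theory contains photons exactly when $Z>0$. The free Maxwell field is the case $\rho=\delta_0$, in which $J=0$.

\subsection{Charged representations}
\label{Ab}

For $R\geq1$ we set
\[
g_R(x):=R^{-3}g(x/R)\ ,\qquad h^R(x):=R^{-1}h(x/R)\ ,
\]
so that $L(h^R)=(Lh)_R$. Thus $A(g_R)$ tests the field $R^2F(Rx)$, and $J(h^R)$ tests the current $R^3J(Rx)$.\\
\indent A \emph{charge test function} is an $h\in\cD$ which, in some inertial frame centred at the origin, has the form $h=(\alpha(x^0)\chi(\bx),\mathbf{0})$, where $\supp\alpha\subset[-1,1]$, $\int\alpha=1$ and $\chi=1$ for $|\bx|\leq2$. Then $J(h^R)$ is the charge in a large ball. Since
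\begin{equation}
\label{Ab:0}
Lh=(-\alpha\,\Delta\chi\,,\ \alpha'\,\nabla\chi)\ ,
\end{equation}
it is also the electric flux through the boundary of that ball. So Gauss' law is an operator identity.

\begin{definition}
\label{Ab:1}
A \textbf{positive energy representation} is a representation $\pi$ of $\cA$ which is normal on each $\cA_o$, and in which the translations are implemented by a strongly continuous unitary group $U_\pi(x)=e^{iP\cdot x}$ with spectrum in $\overline V_+$. We write $\pi(W(g))=e^{iA_\pi(g)}$ and $J_\pi(h)=A_\pi(Lh)$.\\
\indent A \textbf{finite energy vector} is a unit vector $\Psi$, in the form domain of $P^0$ and in the domain of every $A_\pi(g)$, such that $g\mapsto A_\pi(g)\Psi$ is continuous in the Schwartz topology. Its mean current $j(h):=\langle\Psi,J_\pi(h)\Psi\rangle$ is a tempered distribution. We say that $\Psi$ has \textbf{electric charge} $q$ if the asymptotic current
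\[
j_\infty(h):=\lim_{R\to\infty}j(h^R)
\]
exists for all Schwartz $h$, and equals $q$ on all charge test functions.
\end{definition}

Here $A_\pi(g)$ is the generator of $s\mapsto\pi(W(sg))$, and $g\mapsto A_\pi(g)\Psi$ is linear by the Weyl relations. The definition refers only to expectation values. In our models the charge operators themselves will converge, because their vacuum fluctuations disappear.

\begin{lemma}
\label{Ab:2}
For $g\in\cC$, the limit $c(g):=\lim_{R\to\infty}\|\widehat{g_R}\|^2$ is finite, and $W(g_R)\to e^{-c(g)/2}\,1$ weakly. For $h\in\cD$ we have $c(Lh)=0$, hence $e^{iJ(h^R)}\to1$ strongly.
\end{lemma}
\begin{proof}
The function $N(m):=\int|\hat g|_p^2\,\rd^3\bp/((2\pi)^32\omega)$ is continuous and rapidly decreasing. Since $\widehat{g_R}(p)=R\,\hat g(Rp)$, dominated convergence gives
\[
\|\widehat{g_R}\|^2=\int N(mR)\,\rho(\rd m)\longrightarrow Z\,N(0)\ .
\]
In the same way, the norm of the restriction of $\widehat{g_R}$ to $\{\omega\geq\epsilon\}$ tends to $0$ for any $\epsilon>0$. So $\widehat{g_R}\to0$ weakly, and the limit of $W(g_R)$ is found by taking matrix elements between the vectors $W(\psi)\Omega$. Finally, $\widehat{Lh}=-m^2\hat h+p\,(p\cdot\hat h)$ is a multiple of $p$ when $m=0$, so in this case $N(0)=0$.
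\end{proof}

\section{Automorphisms from strings}
\label{B}

We now associate an automorphism of the net with any smeared flux line. We first recall how finite energy yields the spectrum condition. Then we choose the masses which carry each piece of the line, and finally we compute the behaviour at large distances.

\subsection{Shifts of finite energy}
\label{Ba}

Let $\cE$ be the Hilbert space of the functions $\xi$ with $p\cdot\xi(p)=0$ and finite \emph{energy}
\[
E(\xi):=\int\omega\,|\xi|_p^2\,\rd\mu\ .
\]
For a divergence free Schwartz field $g$, the norm $\|\omega^{-1/2}\hat g\|$ is bounded by a Schwartz norm of $g$. Hence any $\xi\in\cE$ defines a tempered functional
\[
\ell_\xi(g):=2\,\im\langle\xi,\hat g\rangle\ ,\qquad|\ell_\xi(g)|\leq2E(\xi)^{1/2}\,\|\omega^{-1/2}\hat g\|\ .
\]
If in addition $\xi\in\fh$, then
\begin{equation}
\label{Ba:1}
W(\xi)^*\,W(g)\,W(\xi)=e^{i\ell_\xi(g)}\,W(g)\ .
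\end{equation}
The next lemma is the argument of \cite{Roe}.

\begin{lemma}
\label{Ba:2}
For $\xi\in\cE$, the operators
\[
U_\xi(x):=\exp\Big(i\int|\xi|_p^2\sin(p\cdot x)\,\rd\mu\Big)\,W\big((e^{ip\cdot x}-1)\xi\big)\,U(x)
\]
form a strongly continuous unitary group with spectrum in $\overline V_+$. This group implements the translations on the operators $e^{i\ell_\xi(g)}W(g)$, and $\Omega$ has mean energy $E(\xi)$ with respect to it.
\end{lemma}
\begin{proof}
Let $\xi_\epsilon\in\fh$ be the restriction of $\xi$ to $\{\omega\geq\epsilon\}$. The Weyl relations give $U_{\xi_\epsilon}(x)=W(\xi_\epsilon)^*U(x)W(\xi_\epsilon)$, so the claims hold for $\xi_\epsilon$. Both $|e^{ip\cdot x}-1|^2$ and $|\sin(p\cdot x)|$ are at most $4\omega|x|$. By dominated convergence $U_\xi$ is strongly continuous, and $U_{\xi_\epsilon}(x)\to U_\xi(x)$ strongly as $\epsilon\to0$. The group law and the covariance relation pass to the limit. So does the spectrum condition, which says that $\int f(x)U_\xi(x)\,\rd x=0$ whenever $\hat f$ vanishes on $\overline V_+$. The mean energy is read from $\langle\Omega,U_\xi(x)\Omega\rangle=\exp\int|\xi|_p^2\,(e^{ip\cdot x}-1)\,\rd\mu$.
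\end{proof}

\subsection{Mass profiles}
\label{Bb}

\begin{definition}
\label{Bb:1}
A \textbf{mass profile} is a sequence of real measures $\nu_n=\eta_n\,\rho$, $n\geq0$, concentrated on $(0,\infty)$, such that
\begin{itemize}
\item[(1)] $\int\nu_n(\rd m)=1$, and the total variations of the $\nu_n$ are bounded;
\item[(2)] the numbers $\varepsilon_n:=4^n\int m^2\,|\nu_n|(\rd m)$ are finite and tend to $0$;
\item[(3)] the numbers $e_n:=\int\eta_n(m)^2\,(2^{-n}+8^{-n}m^{-2})\,\rho(\rd m)$ have a finite sum.
\end{itemize}
\end{definition}

Property (2) will prevent screening, and property (3) will bound the energy.

\begin{lemma}
\label{Bb:2}
If the infrared condition (\ref{IR}) holds, then a mass profile exists.
\end{lemma}
\begin{proof}
Put $a_k:=8^{-k}/\sigma(2^{-k})$. Choose integers $0=M_0<M_1<\ldots$ such that $\sum_{k\geq M_j}a_k\leq16^{-j}$ for $j\geq1$. For $M_j\leq n<M_{j+1}$ define
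\[
\kappa_n:=2^{-n-j}\ ,\qquad\eta_n(m):=\frac{m^2}{\sigma(\kappa_n)}\,1_{(0,\kappa_n]}(m)\ .
\]
Each $\nu_n$ is a probability measure, and $\varepsilon_n\leq4^n\kappa_n^2=4^{-j}$. Furthermore
\[
e_n\leq\frac{2^{-n}\kappa_n^2+8^{-n}}{\sigma(\kappa_n)}\leq2\cdot8^{j}\,a_{n+j}\ .
\]
So for $j\geq1$ the $j$-th block contributes at most $2^{1-j}$ to $\sum_ne_n$.
\end{proof}

In the rest of Section \ref{B} a mass profile is fixed, and all constants may depend on it.

\subsection{Strings}
\label{Bc}

\begin{definition}
\label{Bc:1}
A \textbf{string} is a real smooth vector field $w$ on $\bR^4$ such that $(1+|x|)^3|w(x)|$ is bounded, $\partial\cdot w$ has compact support, and $\supp w$ lies in a set of the form
\[
\Gamma=\{x\ |\ |x^0|\leq c\,|\bx|+b\}\ ,\qquad0\leq c<1\ ,\ b\geq0\ .
\]
Its \textbf{charge} is $q(w):=\int\partial\cdot w\,\rd x$.
\end{definition}

Strings form a real vector space. We measure their size by
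\[
[w]:=\sup_x\,(1+|x|)^3|w(x)|+\sup_x\,(1+|x|)^4|\partial\cdot w(x)|\ .
\]
Fix a smooth, non-increasing function $\vartheta$ of $|x|$, equal to $1$ for $|x|\leq1$ and to $0$ for $|x|\geq2$.

\begin{example}
\label{Bc:2}
By an \emph{angular density} we mean a real smooth function $\varphi$ on $\bR^4\setminus\{0\}$, homogeneous of degree $-4$, whose support meets the unit sphere $S^3$ in a compact set of spacelike vectors. The field $\varphi(x)\,x$ is divergence free away from the origin. Hence
\[
w_{\varphi,r}(x):=(1-\vartheta(x/r))\,\varphi(x)\,x\ ,\qquad r\geq1\ ,
\]
is a string, and its charge is $\int_{S^3}\varphi$ by the divergence theorem.\\
\indent A spacelike cone is a set $S=a+S_0$, where $S_0=\bigcup_{\lambda>0}\lambda o$ and $o$ is a double cone spacelike to the origin. If $\varphi$ is supported in $S_0$, then $\supp w_{\varphi,r}\subset S$ for large $r$. So every spacelike cone contains strings of every charge.
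\end{example}

Set $\theta_0:=\vartheta$ and $\theta_n(x):=\vartheta(x/2^n)-\vartheta(x/2^{n-1})$ for $n\geq1$. This is a partition of unity, and for $n\geq1$ the function $\theta_n$ is supported in $2^{n-1}\leq|x|\leq2^{n+1}$. Given a string $w$, we put $w_n:=\theta_nw$ and
\begin{equation}
\label{Bc:3}
\xi_n(p):=\eta_n(m)\Big(\hat w_n(p)-\frac{p\cdot\hat w_n(p)}{m^2}\,p\Big)\ ,
\end{equation}
with $\xi_n=0$ for $m=0$. Then $p\cdot\xi_n=0$, and
\begin{equation}
\label{Bc:4}
-\overline{\xi_n}\cdot\xi_{n'}=\eta_n\eta_{n'}\Big(-\overline{\hat w_n}\cdot\hat w_{n'}+m^{-2}\,\overline{(p\cdot\hat w_n)}\,(p\cdot\hat w_{n'})\Big)\ .
\end{equation}
Since $e_n<\infty$, it follows that $\xi_n\in\fh\cap\cE$. For divergence free $g$, formula (\ref{A:1}) gives
\begin{equation}
\label{Bc:5}
\ell_{\xi_n}(g)=\int\nu_n(\rd m)\int w_n\cdot(D_m*g)\,\rd x\ .
\end{equation}

\begin{lemma}
\label{Bc:6}
The series $\xi(w):=\sum_n\xi_n$ converges in $\cE$, and
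\[
E(\xi(w))\leq C_\Gamma\,[w]^2\sum_{n:\,w_n\neq0}e_n\ ,
\]
where $C_\Gamma$ depends on $w$ only through $\Gamma$.
\end{lemma}
\begin{proof}
We have $|w_n|\leq C[w]8^{-n}$ and $|\partial\cdot w_n|\leq C[w]16^{-n}$, and $w_n$ vanishes for $|x|\geq2^{n+1}$. By the Minkowski inequality and the Plancherel theorem, for every $m$,
\[
\Big(\int|\hat w_n(\omega,\bp)|^2\,\rd^3\bp\Big)^{1/2}\leq(2\pi)^{3/2}\int\|w_n(t,\cdot)\|_{L^2}\,\rd t\leq C[w]\,2^{-n/2}\ .
\]
The same argument, applied to $\partial\cdot w_n$, bounds the norm of $p\cdot\hat w_n$ by $C[w]2^{-3n/2}$. Hence (\ref{Bc:4}) yields $E(\xi_n)\leq C[w]^2e_n$.\\
\indent Since $c<1$, there are $\delta>0$ and $r_0$, depending only on $\Gamma$, such that
\begin{equation}
\label{Bc:7}
y\in\Gamma\ ,\ \ |y|\geq r_0\ ,\ \ |x|\leq2\delta|y|\quad\Rightarrow\quad x-y\ \mbox{is spacelike}\ .
\end{equation}
So there is $n_0=n_0(\Gamma)$ such that $w_n$ and $w_{n'}$ have spacelike separated supports whenever $|n-n'|\geq n_0$. Now $\mathrm{Re}\langle\xi_n,\omega\xi_{n'}\rangle=\im\langle\xi_n,i\omega\xi_{n'}\rangle$, and $i\omega\hat w_{n'}$ is the Fourier transform of $-\partial_0w_{n'}$. By (\ref{A:1}), for each $m$ the two terms of (\ref{Bc:4}) contribute multiples of
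\[
\int w_n\cdot(D_m*\partial_0w_{n'})\,\rd x\qquad\mbox{and}\qquad\int(\partial\cdot w_n)\,(D_m*\partial_0\,\partial\cdot w_{n'})\,\rd x\ .
\]
Both vanish for $|n-n'|\geq n_0$. Therefore $E(\sum_{n\in I}\xi_n)\leq2n_0\sum_{n\in I}E(\xi_n)$ for every finite set $I$, and the lemma follows.
\end{proof}

We write $\ell_w:=\ell_{\xi(w)}$. This functional depends linearly on $w$.

\begin{proposition}
\label{Bc:8}
For any string $w$ there is a locally normal automorphism $\gamma_w$ of $\cA$ such that
\[
\gamma_w(W(g))=e^{i\ell_w(g)}\,W(g)\ ,\qquad g\in\cC\ .
\]
It maps each $\cA_o$ onto itself, and is the identity on $\cA_o$ if $o$ is spacelike to $\supp w$. Moreover $\gamma_w\gamma_{w'}=\gamma_{w+w'}$. If $w$ has compact support, then $\gamma_w$ is implemented by a Weyl operator.
\end{proposition}
\begin{proof}
By (\ref{Bc:5}), $\ell_{\xi_n}(g)=0$ when $\supp g$ is spacelike to $\supp w_n$. Given $o$, by (\ref{Bc:7}) there is $N$ such that this happens for all $n>N$ and all $g$ supported in $o$. So, by (\ref{Ba:1}), the adjoint action of $W(\sum_{n\leq N}\xi_n)^*$ has the required form on the generators of $\cA_o$. It maps $\cA_o$ onto itself. These normal automorphisms are compatible under inclusions of double cones, and so they extend to $\cA$. The remaining claims are checked on the generators.
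\end{proof}

\subsection{The long distance limit}
\label{Bd}

At large distances the masses in (\ref{Bc:5}) may be replaced by $0$. To prove this we compare $\ell_w$ with the functional
\[
\ell^0_w(g):=\int w\cdot(D_0*g)\,\rd x\ ,
\]
which for compactly supported $w$ is a gauge bridge in the sense of \cite{BCRV3}.

\begin{lemma}
\label{Bd:1}
There is a Schwartz norm $\|\cdot\|_*$ with the following property. For any string $w$, any divergence free Schwartz field $g$ and any $R\geq1$, the integral $\ell^0_w(g_R)$ converges absolutely, and
\[
|\ell_w(g_R)-\ell^0_w(g_R)|\leq C_\Gamma\,[w]\,\|g\|_*\sup_{n:\,w_n\neq0}\varepsilon_n^{1/4}\ .
\]
Moreover, the left hand side tends to $0$ as $R\to\infty$.
\end{lemma}
\begin{proof}
Put $G_m:=D_m*g$. We claim that, for $y\in\Gamma$,
\begin{equation}
\label{Bd:2}
|G_0(y)|\leq\frac{C_\Gamma\|g\|_*}{(1+|y|)^{2}}\ ,\qquad|G_m(y)-G_0(y)|\leq\min(1,m^2)\,\frac{C_\Gamma\|g\|_*}{(1+|y|)^{2}}\ .
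\end{equation}
The function $\sin(t\omega)/\omega=\int_0^t\cos(\tau\omega)\,\rd\tau$ is bounded by $|t|$, and its derivative with respect to $m^2$ is bounded by $|t|^3/6$. Taking the spatial Fourier transform, we find a Schwartz norm $\|\cdot\|'$ such that, for all $y$,
\[
|G_0(y)|\leq(1+|y|)^3\|g\|'\ ,\qquad|G_m(y)-G_0(y)|\leq\min(1,m^2)\,(1+|y|)^3\|g\|'\ .
\]
These bounds hold for every Schwartz field $g$. If $y\in\Gamma$ and $|y|\geq r_0$, then by (\ref{Bc:7}) the values $G_m(y)$ do not change when $g(x)$ is replaced by $(1-\vartheta(x/\delta|y|))\,g(x)$. The norm $\|\cdot\|'$ of this field is at most $C_\Gamma(1+|y|)^{-5}\|g\|_*$, for a suitable fixed $\|\cdot\|_*$. This proves (\ref{Bd:2}).\\
\indent By scaling, $(D_m*g_R)(y)=R^{-1}G_{mR}(y/R)$, and $y/R\in\Gamma$ if $y\in\Gamma$. The first bound in (\ref{Bd:2}) now gives absolute convergence, so that $\ell^0_w=\sum_n\ell^0_{w_n}$. Put $s_n:=2^n/R$. Using $\int\nu_n(\rd m)=1$, the bound $\int|w_n|\,\rd x\leq C[w]2^n$, and (\ref{Bc:5}), we get
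\begin{align*}
|\ell_{\xi_n}(g_R)-\ell^0_{w_n}(g_R)|
&\leq C_\Gamma[w]\,\|g\|_*\,\frac{s_n}{(1+s_n)^2}\int\min(1,m^2R^2)\,|\nu_n|(\rd m)\\
&\leq C_\Gamma[w]\,\|g\|_*\,\frac{s_n}{(1+s_n)^2}\,\min(1,\varepsilon_ns_n^{-2})\\
&\leq C_\Gamma[w]\,\|g\|_*\ \varepsilon_n^{1/4}\,\frac{s_n^{1/2}}{(1+s_n)^2}\ ,
\end{align*}
where in the last step we used $\min(1,a)\leq a^{1/4}$. The sum $\sum_ns_n^{1/2}(1+s_n)^{-2}$ is bounded uniformly in $R$, and each of its terms tends to $0$ as $R\to\infty$. Since $\varepsilon_n\to0$, both assertions follow.
\end{proof}

The current of $\ell^0_w$ is easily computed. From $\square D_0=0$ and an integration by parts,
\begin{equation}
\label{Bd:3}
\ell^0_w(Lh)=\int(\partial\cdot w)\,(D_0*\partial\cdot h)\,\rd x\ .
\end{equation}
There is no boundary term, because $D_0*\partial\cdot h$ decays in $\Gamma$ as in (\ref{Bd:2}). We set $\partial D_0(h):=\int h_\mu\,\partial^\mu D_0\,\rd x$.

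\begin{proposition}
\label{Bd:4}
For any string $w$ and any Schwartz field $h$,
\[
\lim_{R\to\infty}\ell_w(Lh^R)=q(w)\,\partial D_0(h)\ .
\]
If $h$ is a charge test function, then $\partial D_0(h)=1$.
\end{proposition}
\begin{proof}
By Lemma \ref{Bd:1} we may replace $\ell_w$ by $\ell^0_w$. We have $(D_0*\partial\cdot h^R)(x)=(D_0*\partial\cdot h)(x/R)$. On the compact support of $\partial\cdot w$ this tends uniformly to $(D_0*\partial\cdot h)(0)=\partial D_0(h)$, and (\ref{Bd:3}) gives the limit. For the last claim we may, by Lorentz invariance, work in the frame in which $h=(\alpha\chi,\mathbf{0})$. There $\partial_0D_0(t,\cdot)$ is supported in $|\bx|\leq|t|$ and has integral $1$.
\end{proof}

\section{Charged representations of the net of Wilson loops}
\label{C}

Each automorphism $\gamma_w$ is also a representation of $\cA$ on the vacuum Hilbert space. In this section we show that it has the properties expected of an electric charge. We then prove that the infrared condition is necessary, and discuss localization in front of an infravacuum.

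\subsection{Existence}
\label{Ca}

\begin{theorem}
\label{Ca:1}
Fix a mass profile, and let $w$ be a string of charge $q$. Then $\pi:=\gamma_w$ has the following properties.
\begin{itemize}
\item[(i)] It is an irreducible positive energy representation.
\item[(ii)] $\Omega$ is a finite energy vector of electric charge $q$, with $j_\infty=q\,\partial D_0$.
\item[(iii)] For every charge test function $h$ and every $s\in\bR$,
\[
e^{isJ_\pi(h^R)}\longrightarrow e^{isq}\,1\qquad\mbox{strongly as }R\to\infty\ .
\]
In particular, strings of different charges give inequivalent representations.
\end{itemize}
\end{theorem}
\begin{proof}
$(i)$ The range of $\gamma_w$ is $\cA$, which is irreducible. Local normality is contained in Proposition \ref{Bc:8}. By Lemmas \ref{Bc:6} and \ref{Ba:2}, the group $U_{\xi(w)}$ satisfies the spectrum condition and implements the translations on the operators $\pi(W(g))$. By local normality it implements them on $\pi(\cA)$.\\
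\indent $(ii)$ The vector $\Omega$ has mean energy $E(\xi(w))<\infty$, and $A_\pi(g)=A(g)+\ell_w(g)1$. So $\Omega$ is a finite energy vector with $j(h)=\ell_w(Lh)$, and Proposition \ref{Bd:4} applies.\\
\indent $(iii)$ This follows from Proposition \ref{Bd:4} and Lemma \ref{Ab:2}.
\end{proof}

For the strings of Example \ref{Bc:2}, the electromagnetic field has a long distance limit as well.

\begin{proposition}
\label{Ca:2}
Let $w=w_{\varphi,r}$ and $\pi=\gamma_w$. For $g\in\cC$, the operators $A_\pi(g_R)$ have bounded variance in $\Omega$, and their mean values tend to
\[
\ell_\infty(g):=\int\varphi(x)\,x\cdot(D_0*g)(x)\,\rd x\ .
\]
The functional $\ell_\infty$ depends only on the equivalence class of $\pi$. If $\varphi$ is invariant under spatial rotations, then in the region $|x^0|<|\bx|$ the field strength of $\ell_\infty$ is the Coulomb field
\[
\mathbf{E}=\frac{q(w)\,\bx}{4\pi|\bx|^3}\ ,\qquad\mathbf{B}=0\ .
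\]
\end{proposition}
\begin{proof}
The variance is bounded by Lemma \ref{Ab:2}. We have $\ell^0_w(g_R)=\int R^3w(Rx)\cdot G_0(x)\,\rd x$, which tends to $\ell_\infty(g)$ by (\ref{Bd:2}) and dominated convergence. By Lemma \ref{Bd:1}, $\ell_w(g_R)$ has the same limit. So $\pi(W(g_R))$ converges weakly to the non-zero scalar $e^{i\ell_\infty(g)-c(g)/2}$, and these scalars determine the linear functional $\ell_\infty$.\\
\indent The field strength of $\ell_\infty$ is a closed two-form on $\bR^4$. Its current is $q(w)\,\partial D_0$, which vanishes for $|x^0|<|\bx|$. If $\varphi$ is rotation invariant, then $\mathbf{E}$ and $\mathbf{B}$ are radial. In that region, Maxwell's equations force both to be constant multiples of $\bx/|\bx|^3$. The electric flux is $q(w)$ by (\ref{Ab:0}), and the magnetic flux vanishes because the two-form is closed everywhere.
\end{proof}

Thus the asymptotic flux exists with bounded fluctuations, as postulated in \cite{Buc86}. Since a non-zero Coulomb field is not boost invariant, the Lorentz symmetry is broken in these sectors, in agreement with \cite{FMS,Buc86}.

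\begin{example}
\label{Ca:3}
For $t>0$ and $Z\geq0$, let
\[
\rho=Z\,\delta_0+t\sum_{n\geq0}2^{-n/2}\,\delta_{2^{-n}}\ .
\]
Then $\sigma(2^{-n})\geq t\,2^{-5n/2}$, and (\ref{IR}) holds. For $Z=1$ and small $t$, the measure $\rho$ is as close as we wish, in total variation, to that of the free Maxwell field. For $Z=0$ all particles are massive, and yet there are charges with a Coulomb field. So the absence of a mass gap, required for charged particles by \cite{Swi,BF79}, cannot for general charged sectors be sharpened to the existence of a massless particle.
\end{example}

\subsection{Charges contained in bounded regions}
\label{Cb}

Consider the mass distributions whose massive part is scale covariant,
\begin{equation}
\label{Cb:1}
\rho(\rd m)=Z\,\delta_0(\rd m)+m^{\beta-1}\,\rd m\ ,\qquad\beta>0\ .
\end{equation}
Here $\sigma(\kappa)=\kappa^{2+\beta}/(2+\beta)$. So (\ref{IR}) holds exactly for $\beta<1$, that is, when the massive part of $F$ has scaling dimension $2+\beta/2<5/2$. In this case the charge can be measured without any limit.

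\begin{proposition}
\label{Cb:2}
Let $\rho$ be given by (\ref{Cb:1}) with $0<\beta<1$, and let $1<a<3/(2+\beta)$. There is a mass profile such that, for any string $w$, the following assertions hold.
\begin{itemize}
\item[(i)] There is $C>0$ such that $\gamma_w(e^{iJ(h)})=e^{iJ(h)}$ for all $h\in\cD$ supported in
\[
\Sigma:=\{x\ |\ |\bx|>|x^0|+C(1+|x^0|)^{1/a}\}\ .
\]
\item[(ii)] Let $h=(\alpha(x^0)\chi(\bx),\mathbf{0})\in\cD$ with $\int\alpha=1$. If $\chi=1$ on a sufficiently large ball, depending on $\alpha$ and $w$, then $\ell_w(Lh)=q(w)$.
\end{itemize}
\end{proposition}
\begin{proof}
Take a real even $\zeta\in C_c^\infty(\bR)$, with $\zeta=1$ on $[-1,1]$ and $\int\zeta=0$. Its Fourier transform $\hat\zeta$ is a real even Schwartz function, which is $O(m^2)$ at $0$. Put $T_n:=2^{an}$ and
\[
\nu_n(\rd m):=\pi^{-1}\,T_n\,\hat\zeta(T_nm)\,\rd m\ ,\qquad m>0\ .
\]
Then $\int\cos(mz)\,\nu_n(\rd m)=\zeta(z/T_n)$, and the total variation of $\nu_n$ does not depend on $n$. By scaling,
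\[
\varepsilon_n=C\,4^nT_n^{-2}\ ,\qquad e_n\leq C\big(2^{-n}T_n^{\beta}+8^{-n}T_n^{2+\beta}\big)\ .
\]
Since $a>1$, $a\beta<1$ and $a(2+\beta)<3$, this is a mass profile.\\
\indent For fixed $t$ and $\bp$, the function $m\mapsto\sin(t\omega)/\omega$ is even, entire of exponential type at most $|t|$, and bounded on $\bR$. By the Paley--Wiener--Schwartz theorem it is the Fourier transform of a distribution supported in $[-|t|,|t|]$. If $|t|<T_n$, then $\zeta(\cdot/T_n)=1$ near this interval. So the $\nu_n$-integral of the function equals its value at $m=0$. In other words,
\[
\int D_m\,\nu_n(\rd m)=D_0\qquad\mbox{in the region }|x^0|<T_n\ .
\]
By (\ref{Bc:5}), the difference $\ell_{\xi_n}-\ell^0_{w_n}$ is therefore supported where $|x^0|\geq T_n-2^{n+1}$ and $|\bx|\leq|x^0|+2^{n+2}$. The first inequality implies $2^n\leq C'(1+|x^0|)^{1/a}$, with $C'$ independent of $n$. Hence, for large $C$, we have $\ell_w(g)=\ell^0_w(g)$ whenever $\supp g\subset\Sigma$. We may also assume that $\Sigma$ is spacelike to $\supp\partial\cdot w$. Then $(i)$ follows from (\ref{Bd:3}).\\
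\indent In case $(ii)$, if the ball is large enough, then $Lh$ is supported in $\Sigma$ by (\ref{Ab:0}), and $D_0*\partial\cdot h=1$ on $\supp\partial\cdot w$. So (\ref{Bd:3}) gives the value $q(w)$.
\end{proof}

\subsection{Necessity of the infrared condition}
\label{Cc}

We now let $\rho$ be arbitrary, and consider any positive energy representation $\pi$. Positivity of the energy restricts the mean values of the field.

\begin{lemma}
\label{Cc:1}
Let $\Psi$ be a finite energy vector of $\pi$, let $u$ be a future directed timelike vector, and set $\partial_u:=u^\mu\partial_\mu$. Then, for all $g\in\cC$,
\[
\langle\Psi,A_\pi(\partial_ug)\Psi\rangle^2\leq4\,\langle\Psi,u\cdot P\,\Psi\rangle\int(u\cdot p)\,|\hat g|_p^2\,\rd\mu\ .
\]
\end{lemma}
\begin{proof}
Put $g_t:=g(\cdot-tu)$. The Weyl relations give
\begin{align*}
\phi(t)&:=\langle\pi(W(g))\Psi\,,\,U_\pi(tu)\,\pi(W(g))\Psi\rangle\\
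&\phantom{:}=e^{i\,\im\langle\hat g,\hat g_t\rangle}\Big(\big\langle(\pi(W(g-g_t))-1)\Psi\,,\,U_\pi(tu)\Psi\big\rangle+\langle\Psi,U_\pi(tu)\Psi\rangle\Big)\ .
\end{align*}
We have $g-g_t=t\,\partial_ug+r_t$, where $r_t=O(t^2)$ in the Schwartz topology. So $W(g-g_t)$ equals $W(t\,\partial_ug)W(r_t)$ up to a phase $1+O(t^3)$, and $\|(\pi(W(r_t))-1)\Psi\|\leq\|A_\pi(r_t)\Psi\|=O(t^2)$. It follows that
\[
t^{-1}\big(\pi(W(g-g_t))-1\big)\Psi\longrightarrow iA_\pi(\partial_ug)\Psi\ .
\]
Since $u\cdot P$ has a finite mean in $\Psi$, the function $\phi$ is differentiable at $0$, and
\[
-i\phi'(0)=\int(u\cdot p)\,|\hat g|_p^2\,\rd\mu-\langle\Psi,A_\pi(\partial_ug)\Psi\rangle+\langle\Psi,u\cdot P\,\Psi\rangle\ .
\]
On the other hand, $\phi$ is the Fourier transform of a probability measure on $[0,\infty)$. Hence $\int_0^t\im\,\phi(s)\,\rd s\geq0$ for $t>0$, and so $-i\phi'(0)\geq0$. Replacing $g$ by $sg$ we obtain a non-negative quadratic polynomial in $s\in\bR$, and the lemma is the condition on its discriminant.
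\end{proof}

We arrive at the main result of the paper.

\begin{theorem}
\label{Cc:2}
For the net of Wilson loops with mass distribution $\rho$, the following assertions are equivalent.
\begin{itemize}
\item[(i)] The infrared condition (\ref{IR}) holds.
\item[(ii)] For every $q\in\bR$ and every spacelike cone $S$ there is an irreducible positive energy representation, with a finite energy vector of electric charge $q$, which coincides with the vacuum representation on every $\cA_o$ with $o$ spacelike to $S$.
\item[(iii)] Some positive energy representation has a finite energy vector of non-zero electric charge.
\end{itemize}
\end{theorem}
\begin{proof}
$(i)\Rightarrow(ii)$ follows from Lemma \ref{Bb:2}, Example \ref{Bc:2}, Proposition \ref{Bc:8} and Theorem \ref{Ca:1}. The implication $(ii)\Rightarrow(iii)$ is obvious.\\
\indent $(iii)\Rightarrow(i)$. By Lemma \ref{Cc:1} and continuity, for any real Schwartz field $k$,
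\begin{equation}
\label{Cc:3}
j(\partial_uk)^2\leq C\int(u\cdot p)\,|\widehat{Lk}|_p^2\,\rd\mu\leq C'\int m^2\,\rho(\rd m)\int|p|^2\,|\hat k(p)|^2\,\rd^3\bp\ .
\end{equation}
Here the constants depend on $u$ and $\Psi$, and we used $|\widehat{Lk}|_p^2=-m^4\,\overline{\hat k}\cdot\hat k+m^2|p\cdot\hat k|^2$.\\
\indent The asymptotic current $j_\infty$ is a non-zero tempered distribution, homogeneous of degree $-3$. So it is not a polynomial, and the support of its Fourier transform contains a point $p_*\neq0$. By homogeneity we may take $|p_*|=3/4$. Choose $u$ with $u\cdot p_*\neq0$. Then choose a closed ball $B\subset\{1/2<|p|<1\}$, centred at $p_*$, on which $u\cdot p\neq0$. Taking real and imaginary parts, we find a real Schwartz field $h$ with $\supp\hat h\subset B\cup-B$ and $j_\infty(h)\neq0$. We can write $h=\partial_uk$, where $k$ is a real Schwartz field and $\supp\hat k=\supp\hat h$.\\
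\indent Put $k_n(x):=k(x/2^n)$ and $j_n:=j(\partial_uk_n)$. Since $\partial_uk_n=h^{2^n}$, we have $j_n\to j_\infty(h)\neq0$. The functions $\hat k_n(p)=16^n\,\hat k(2^np)$ are supported in the disjoint shells $2^{-n-1}<|p|<2^{-n}$, and $m\leq|p|$. So (\ref{Cc:3}), applied to a finite sum $\sum_ns_nk_n$, gives
\[
\Big(\sum_ns_nj_n\Big)^2\leq C''\sum_ns_n^2\ 8^n\,\sigma(2^{-n})\ .
\]
Taking a single term, we see that $\sigma(2^{-n})>0$ for large $n$, hence for all $n$. Taking $s_n=j_n/(8^n\sigma(2^{-n}))$ for $n\leq N$, we get $\sum_{n\leq N}j_n^2/(8^n\sigma(2^{-n}))\leq C''$. Since $j_n$ has a non-zero limit, (\ref{IR}) follows.
\end{proof}

\begin{remark}
\label{Cc:4}
Inequality (\ref{Cc:3}) also shows that the Fourier transform of $j$, and hence that of $j_\infty$, vanishes at spacelike momenta. So $j_\infty$ is never the current of a point charge moving on a timelike line. In this sense, massive charged particles cannot be described by a generalized free electromagnetic field.
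\end{remark}

\subsection{Localization in front of an infravacuum}
\label{Cd}

By Proposition \ref{Ca:2}, the sector of $\gamma_w$ remembers the asymptotic field of the string, and not only its charge. Following \cite{Buc82}, we look for a neutral background whose fluctuations hide the direction of the string but leave the charge sharp.

\begin{theorem}
\label{Cd:1}
Assume (\ref{IR}). There are factorial positive energy representations $\pi_q$, $q\in\bR$, with the following properties, where $\pi_I$ denotes the one with $q=0$.
\begin{itemize}
\item[(i)] For every charge test function $h$ and every $s\in\bR$, we have $\pi_q(e^{isJ(h^R)})\to e^{isq}\,1$ strongly. In particular, the $\pi_q$ are mutually disjoint.
\item[(ii)] For every $q$ and every spacelike cone $S$, there is a string $w$ supported in $S$ such that $\pi_q$ is unitarily equivalent to $\pi_I\circ\gamma_w$. So $\pi_q$ and $\pi_I$ are equivalent on the causal complement of every spacelike cone.
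\end{itemize}
\end{theorem}
\begin{proof}
Fix a mass profile. Choose angular densities $\varphi_k$, $k\geq0$, with $\int_{S^3}\varphi_k=1$, such that every non-empty open set of spacelike directions contains the support of some $\varphi_k$ with $k\geq1$. Put $w^k:=w_{\varphi_k,1}$.\smallskip

\emph{Step 1: cutting $w^k-w^0$ into loops.} Let $k\geq1$. The contraction of the volume form of $\bR^4$ with $(\varphi_k-\varphi_0)\,x$ is the radial pull-back of a 3-form on $S^3$. This 3-form has integral $0$, and it is compactly supported in the connected open set of spacelike directions. So it is the differential of a 2-form with compact support in that set. Pulling back and dualizing, we get an antisymmetric tensor $M_k$, homogeneous of degree $-2$ and supported in a closed cone of spacelike directions, such that
\[
\partial_\mu M_k^{\mu\nu}=(\varphi_k-\varphi_0)\,x^\nu\ .
\]
Choose integers $1\leq N_1<N_2<\ldots$ such that $\varepsilon_n^{1/4}\leq2^{-j}$ for $n\geq N_j$, and $\sum_{n\geq N_j}e_n\leq4^{-j}$. Define
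\[
\Theta_j(x):=\vartheta(x/2^{N_{j+1}})-\vartheta(x/2^{N_j})\ ,\qquad v_{kj}^\nu:=\partial_\mu(\Theta_jM_k^{\mu\nu})\ .
\]
Each $v_{kj}$ belongs to $\cC$, and $\theta_nv_{kj}=0$ for $n<N_j$. For fixed $k$, the $v_{kj}$ are supported in a common set $\Gamma$, and $[v_{kj}]$ is bounded in $j$. By (\ref{Bd:3}), $\ell^0_{v_{kj}}(Lh)=0$. So Lemmas \ref{Bc:6} and \ref{Bd:1} give constants $C_k$ such that, for $h\in\cD$,
\begin{equation}
\label{Cd:2}
E(\xi(v_{kj}))\leq C_k^2\,4^{-j}\ ,\qquad|\ell_{v_{kj}}(Lh^R)|\leq C_k\,2^{-j}\|Lh\|_*\ ,\qquad\lim_{R\to\infty}\ell_{v_{kj}}(Lh^R)=0\ .
\end{equation}
Choose $j(k)$ so large that, for $j\geq j(k)$, the support of $v_{kj}$ is spacelike to the ball $|x|\leq k$. Let $I:=\{(k,j)\,|\,k\geq1,\ j\geq j(k)\}$. Any double cone is then spacelike to $\supp v_a$ for all but finitely many $a\in I$. The sum $v^k:=\sum_{j\geq j(k)}v_{kj}$ is a string, and $w^k-w^0-v^k$ has compact support.\smallskip

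\emph{Step 2: the background.} Put $\lambda_{kj}:=c_k\,j$, with $c_k>0$ so small that
\begin{equation}
\label{Cd:3}
\sum_{(k,j)\in I}\lambda_{kj}^2\,C_k^2\,4^{-j}<\infty\ .
\end{equation}
Let $\bP$ be the product of standard Gaussian measures on $\bR^I$. For $X\in\bR^I$, let $\gamma_X$ be the product of the automorphisms $\gamma_{\lambda_aX_av_a}$, $a\in I$. On each $\cA_o$ only finitely many factors act, and they are implemented by Weyl operators. Hence
\[
\pi_I:=\int^\oplus\gamma_X\,\rd\bP(X)\ ,\qquad\pi_q:=\pi_I\circ\gamma_{qw^0}
\]
are locally normal representations on $L^2(\bP;\cH)$. By (\ref{Cd:2}) and (\ref{Cd:3}), the series of independent centred terms $\xi(X):=\sum_a\lambda_aX_a\,\xi(v_a)$ converges in $\cE$ almost surely. By Lemma \ref{Ba:2}, the direct integral of the groups $U_{\xi(X)+\xi(qw^0)}$ implements the translations in $\pi_q$ and has spectrum in $\overline V_+$.\\
\indent For $h\in\cD$, the operator $\pi_I(e^{iJ(h^R)})$ acts on the fibre over $X$ as $e^{iY_R(X)}e^{iJ(h^R)}$. Here $Y_R$ is a centred Gaussian variable with variance $\sum_a\lambda_a^2\,\ell_{v_a}(Lh^R)^2$. This variance tends to $0$, by (\ref{Cd:2}), (\ref{Cd:3}) and dominated convergence. Together with Lemma \ref{Ab:2} and Proposition \ref{Bd:4}, this proves $(i)$.\smallskip

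\emph{Step 3: moving the string.} For $Y\in\ell^2(I)$, the Cameron--Martin theorem says that the translation $X\mapsto X+Y$ preserves the measure class of $\bP$. Composition with this translation, multiplied by the square root of the Radon--Nikodym derivative, is therefore a unitary $V_Y$ on $L^2(\bP;\cH)$, and
\[
V_Y\,\pi_I(\cdot)\,V_Y^*=\int^\oplus\gamma_{X+Y}\,\rd\bP(X)\ .
\]
Fix $k\geq1$. Let $Y_{kj}:=q/\lambda_{kj}$ for $j\geq j(k)$, and let all other components vanish. Then $Y\in\ell^2(I)$ and $\gamma_{X+Y}=\gamma_X\gamma_{qv^k}$. So $\pi_I\circ\gamma_{qv^k}$ is equivalent to $\pi_I$. If $v$ is a string of compact support, then $\pi_I\circ\gamma_v$ is also equivalent to $\pi_I$, because $\gamma_v$ commutes with each $\gamma_X$ and is implemented by a Weyl operator.\\
\indent Given $S$, choose $k\geq1$ and $r$ such that $w:=q\,w_{\varphi_k,r}$ is supported in $S$. By Step 1, $w-qw^0-qv^k$ has compact support. Hence $\pi_I\circ\gamma_{w-qw^0}$ is equivalent to $\pi_I$. Composing with $\gamma_{qw^0}$, we get $(ii)$.\smallskip

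\emph{Step 4: factoriality.} All the $\pi_q$ have the same range. Let $B$ lie in the centre of $\pi_I(\cA)''$. It commutes with $L^\infty(\bP)\subset\pi_I(\cA)'$, so it is decomposable. It also commutes with $\pi_I(W(g))$, for $g$ in a countable set whose Fourier transforms are dense in $\fh$. So almost every fibre of $B$ is a scalar $b(X)$.\\
\indent If $Y$ has a single non-zero component $Y_a$, then the product of $V_Y$ with $1\otimes W(\lambda_aY_a\,\xi(v_a))$ lies in $\pi_I(\cA)'$, by (\ref{Ba:1}). It commutes with $B$, so $b(X+Y)=b(X)$ almost everywhere. Thus $b$ does not depend on any finite set of coordinates, and it is constant by Kolmogorov's zero-one law.
\end{proof}

\section{Concluding remarks}

We have shown that Maxwell's equations, causality, a Poincar\'e invariant vacuum and the spectrum condition are compatible with locally normal sectors of non-zero electric charge. The examples display the features that the general theory derives from Gauss' law or postulates: a superselected asymptotic field with bounded fluctuations, broken Lorentz symmetry, and localization in arbitrary spacelike cones in front of an infravacuum. For generalized free fields, the existence of charges is decided by the light massive modes through (\ref{IR}), and the photon plays no r\^ole in it.\\
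\indent The examples also indicate what these postulates leave out. The charge takes every real value, and its asymptotic current $q\,\partial D_0$ spreads at the speed of light. Moreover, condition (\ref{IR}) requires infinitely many light masses, and we make no claim about phase space properties such as nuclearity. It is natural to ask whether charged sectors force interaction once such a property is imposed. By Remark \ref{Cc:4}, a model with charges moving slower than light needs an electromagnetic field which is not a generalized free field. Its construction in four dimensions remains open.

\end{document}
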